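\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\EE}{\mathfrak E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathcal S}
\newcommand{\TT}{\mathfrak T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gtimes}{\mathbin{\hat\otimes}}
\newcommand{\aug}{\mathsf e}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ThomThm}[thm]{Thom Isomorphism Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
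\numberwithin{equation}{section}

\begin{document}
\title{The Infinite Rank Thom Isomorphism in Equivariant $KK$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thom homomorphism of an infinite rank Euclidean bundle with invariant
connection is shown to be an equivariant $KK$-equivalence, for every isometric
action of a second countable locally compact group on the base manifold. This
removes the slice hypothesis from Trout's Thom isomorphism theorem and extends it
to reduced crossed products with arbitrary coefficients. The same method inverts
the Bott element of Higson and Kasparov for every affine isometric action on a
Hilbert space, proper or not. The main ingredient is an approximation property
obtained from square roots of Gaussian kernels. An example shows that the reduced
Thom isomorphism can fail for Euclidean bundles over general locally compact spaces.
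\end{abstract}

\maketitle

\section{Introduction}

We start from the Thom isomorphism in finite rank. Let $G$ be a second countable
locally compact group and $p:E\to X$ a finite rank Euclidean $G$-bundle over a
locally compact $G$-space. Clifford multiplication by the tautological section of
$p^*E$ defines a Thom class, which is an equivariant $KK$-equivalence between
$C_0(X)$ and the graded algebra $C_0(E,\Cliff(p^*E))$ \cite{Kas88,LG}. Nothing is
assumed about the action. A $KK^G$-equivalence can be tensored with any coefficient
algebra, and it descends to both full and reduced crossed products \cite{Kas88}. So
this one statement contains the usual forms of the theorem.

In infinite rank the total space is not locally compact, and a non-commutative
algebra must stand in for it. Let $\S=C_0(\R)$, graded by parity.
Higson, Kasparov and Trout \cite{HKT} attached to a real Hilbert space $H$ a
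$C^*$-algebra $\A(H)$ and a Bott map $\beta:\S\to\A(H)$. They showed that $\beta$
induces an isomorphism on the $K$-theory of full crossed products. Trout \cite{Tro}
extended the construction to a Euclidean $G$-bundle $p:\EE\to M$ with invariant
connection over a Riemannian manifold. His Thom map is a $*$-homomorphism
\[
\Psi_p:\A(M)=\S\gtimes\CC(M)\longrightarrow\A(\EE),
\qquad \CC(M)=C_0(M,\Cliff(TM)).
\]
He proved that it induces an isomorphism
$K_*(\A(M)\rtimes G)\cong K_*(\A(\EE)\rtimes G)$ for full crossed products when the
action on $M$ is \emph{isoreductive}, that is, isometric with equivariantly
contractible slices. This excludes, for instance, an irrational rotation of the circle.

Both theorems invert the Bott map by an asymptotic morphism. An asymptotic morphism
need not define a class in $KK^G$, and the usual descent to reduced crossed products
requires $G$ to be exact. Higson and Kasparov \cite{HK} treated affine isometric
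actions on $H$ in $E$-theory, and they lifted the inverse to $KK^G$ when the action
is \emph{metrically proper}. Tu \cite{Tu} did the same for proper actions of
groupoids on fields of affine Hilbert spaces. Nishikawa \cite{Nis} showed that the
lifting works for nuclear proper algebras in general. To our knowledge, the
existing liftings in infinite dimension all rest on properness. A linear action of a
non-compact group is never proper, and a group without the Haagerup property has no
metrically proper action on a Hilbert space at all.

In this paper we lift the inverse without properness. Gradings are used to form
tensor products and are ignored in $K$-theory and $KK$-theory, as in \cite{HKT,Tro}.
Our main result is the following.

\begin{thm}\label{thm:main}
Let a second countable locally compact group $G$ act by isometries on a Riemannian
manifold $M$. Let $p:\EE\to M$ be a smooth Euclidean $G$-bundle with separable
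fibers and a compatible $G$-invariant connection. Then $\Psi_p$ is invertible in
$KK^G(\A(M),\A(\EE))$. Consequently, for every separable $G$-$C^*$-algebra $D$,
\[
K_*\big((\A(M)\otimes D)\rtimes G\big)\cong K_*\big((\A(\EE)\otimes D)\rtimes G\big),
\]
for full and for reduced crossed products.
\end{thm}

The connection is used only to embed $\EE$ equivariantly in a product bundle
$M\times H$. Theorem \ref{thm:general} covers every bundle with such an embedding,
over any second countable locally compact base. Even for $M$ a point, Theorem
\ref{thm:main} strengthens \cite{HKT}. In that case we can also allow affine actions,
and so remove the properness hypothesis from the $KK$-theorem of \cite{HK}.

\begin{thm}\label{thm:affine}
For every continuous affine isometric action of $G$ on a separable real Hilbert
space $H$, the Bott element in $KK^G_1(\C,\A(H))$ is invertible.
\end{thm}

In contrast with finite rank, some hypothesis on the bundle is needed.

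\begin{thm}\label{thm:counter}
There are a finitely generated group $G$, a second countable locally compact
$G$-space $X$, and a locally trivial Euclidean $G$-bundle over $X$ whose Thom map
is not surjective on $K_1$ of reduced crossed products. In particular, this Thom map
is not a $KK^G$-equivalence.
\end{thm}

The base in this example is totally disconnected. We do not know whether the
connection can be omitted from Theorem \ref{thm:main}.

The new ingredient is Theorem \ref{thm:nuclear}, an equivariant form of nuclearity
which $\A(H)$ has, relative to $\Cliff(H)$, for every isometric action. It provides
a dilation in which the algebra and the group act exactly covariantly. This is more
than the asymptotically equivariant completely positive lifts of \cite{FGT} supply.
The measure-theoretic lemma behind it is a version of the weak compactness of
Ozawa and Popa \cite{OP}, and its proof uses the Powers--St\o rmer inequality
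\cite{PS} in the manner familiar from injective factors. The other tools are
borrowed. The Fock space operators come from \cite{HKT,HK}, the patching of lifts
from Arveson \cite{Arv}, and the rotation argument from Atiyah \cite{Ati}. Our
pointwise description of $\A(H)$ is in the spirit of \cite{GWY}. The counterexample
combines the ghost projections of \cite{HLS} with the graphs of \cite{AGS,Osa}.

The paper is arranged as follows. Section 2 describes the algebras and the Thom
map. Section 3 proves the approximation theorem, and Section 4 uses it to lift
asymptotic morphisms. The Dirac element is constructed in Section 5. Theorems
\ref{thm:main} and \ref{thm:affine} are proved in Section 6, and Theorem
\ref{thm:counter} in Section 7. Appendix A records how graded tensor products act on
$KK$-theory.

\section{The $C^*$-algebra of a Euclidean Bundle}

Throughout, $\Gamma=G\times\Z_2$. We regard a graded $G$-$C^*$-algebra as an ungraded
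$\Gamma$-$C^*$-algebra, and $KK^\Gamma$ is understood accordingly. Products in $KK$
are written as compositions, from right to left. The symbol $\gtimes$ denotes the
maximal graded tensor product. Hilbert spaces are separable.

For a real Hilbert space $H$, let $\Cliff(H)$ be the complex Clifford $C^*$-algebra,
in which each $v\in H$ is odd and self-adjoint with $v^2=|v|^2$. Put
\[
\hat H=\R e_0\oplus H,\qquad
Z(H)=\{z=\tau e_0+x:\ \tau\ge0,\ x\in H\}\subset\hat H .
\]
As in \cite{HK}, give $Z(H)$ the weakest topology for which $|z|$ and all
$\langle x,v\rangle$, $v\in H$, are continuous. It is second countable and locally
compact, the sets $\{|z|\le r\}$ being compact. Its Borel sets are those of the norm
topology.

\begin{dfn}
$\A(H)$ is the $C^*$-algebra of bounded functions $Z(H)\to\Cliff(\hat H)$ generated
by the functions $f(z)w$, where $f\in\S$ and $w\in\Cliff(H)$. Here $f(z)$ is given by
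functional calculus in $\Cliff(\hat H)$. The {\bf Bott map} is $\beta(f)=f(z)$.
\end{dfn}

Every $a\in\A(H)$ is continuous for the norm topology, and $a(z)\in\Cliff(H)$ when
$\tau=0$. The algebra $\Cliff(H)$ acts by multipliers. For $v\in H$ and real
$\lambda$ with $|\lambda|>|v|$,
\begin{equation}\label{eq:neumann}
(z-v+i\lambda)^{-1}=\sum_{k\ge0}\big((z+i\lambda)^{-1}v\big)^k(z+i\lambda)^{-1}.
\end{equation}
Hence $f(z-v)\in\A(H)$ for all $f\in\S$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] Given a linear isometry $u:H\to H'$ and $y\in H'$, there is a
$*$-homomorphism $\A(H)\to\Cliff(H')$ with $f(z)w\mapsto f(y)u(w)$. It sends
$f(z-v)$ to $f(y-uv)$.
\item[(ii)] $\A(H)$ contains the scalar functions $C_0(Z(H))$. If $\dim V<\infty$,
then $f\gtimes F\mapsto f(\tau e_0)F(x)$ is an isomorphism
$\S\gtimes C_0(V,\Cliff(V))\cong\A(V)$.
\item[(iii)] For a closed subspace $V\subset H$, the rule $f(z)w\mapsto f(z)w$ embeds
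$\A(V)$ in $\A(H)$. If $V_1\subset V_2\subset\cdots$ are finite dimensional with dense
union, then $\bigcup\A(V_j)$ is dense in $\A(H)$.
\item[(iv)] For $a\in\A(H)$, the function $z\mapsto\|a(z)\|$ lies in $C_0(Z(H))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $y=ux+y^\perp$ with $y^\perp\perp uH$. Evaluate at $|y^\perp|e_0+x$ and apply
$u$, extended by $e_0\mapsto y^\perp/|y^\perp|$ if $y^\perp\ne0$.

(ii) The anticommutator of $ze^{-z^2}$ and $v$ is $2\langle x,v\rangle e^{-|z|^2}$,
so the first claim follows from the Stone--Weierstrass theorem. The stated formula
represents the tensor product faithfully by functions on $Z(V)$. The image is
generated by $C_0(Z(V))\Cliff(V)$ and $\tau e_0e^{-|z|^2}=(z-x)e^{-|z|^2}$, so it lies
in $\A(V)$. It equals $\A(V)$ because $e^{-x^2}$ and $xe^{-x^2}$ generate $\S$.

(iii), (iv) Let $P$ be the projection onto $V$, and put
$z_V=(|z|^2-|Px|^2)^{1/2}e_0+Px$. By (i) the rule defines a homomorphism, and the
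image of $a$ has norm $\|a(z_V)\|$ at $z$. The map $z\mapsto z_V$ is onto, so the
homomorphism is isometric. For $\dim V<\infty$ this map is continuous and proper,
which gives (iv) on $\A(V)$. The union of the $\A(V_j)$ is dense because
$\bigcup\Cliff(V_j)$ is dense in $\Cliff(H)$, and (iv) passes to uniform limits.
\end{proof}

Thus $\A(H)$ is the direct limit algebra of \cite{HKT}. It is separable and nuclear,
and $\A(0)=\S$. By nuclearity, $\A(H_1)\gtimes\A(H_2)$ is an algebra of functions of
$(z_1,z_2)\in Z(H_1)\times Z(H_2)$ with values in $\Cliff(\hat H_1\oplus\hat H_2)$.
For $\lambda>0$ it contains $f(\lambda(z_1+z_2))$, as one checks on $e^{-x^2}$ and
$xe^{-x^2}$. By (i), each linear isometry $u:H\to H_1\oplus H_2$ therefore gives a
graded homomorphism
\begin{equation}\label{eq:Delta}
\Delta_{u,\lambda}:\A(H)\to\A(H_1)\gtimes\A(H_2),\qquad
f(z)w\mapsto f(\lambda(z_1+z_2))\,u(w).
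\end{equation}
We omit $\lambda$ when it is $1$. The identity of $H$ gives
$\Delta:\A(H)\to\A(H)\gtimes\S$ and $\Delta':\A(H)\to\S\gtimes\A(H)$. If
$\aug:\S\to\C$ is evaluation at $0$, then $(1\gtimes\aug)\Delta=\mathrm{id}$.

Now let $X$ be a second countable locally compact $G$-space. By a
{\bf Euclidean $G$-bundle} $\EE\to X$ we mean a separable continuous field of real
Hilbert spaces on which $G$ acts continuously by fiberwise linear isometries. Local
triviality is not required.

\begin{dfn}
$\A_X(\EE)$ is the $C^*$-subalgebra of $\prod_{x\in X}\A(\EE_x)$ generated by the
elements $f(z)w$, where $f\in\S$ and $w$ belongs to the $C^*$-algebra generated by
$C_0(X)$ and the $C_0$-sections of $\EE$. The {\bf Thom map} is
\[
\Psi:\A_X(0)=\S\otimes C_0(X)\to\A_X(\EE),\qquad f\otimes h\mapsto f(z)h .
\]
\end{dfn}

This is an equivariant homomorphism of graded $C_0(X)$-algebras. Applied fiberwise,
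\eqref{eq:Delta} turns an isometric bundle map $u:\EE\to\EE'\oplus(X\times H)$ into a
homomorphism $\Delta_u:\A_X(\EE)\to\A_X(\EE')\gtimes\A(H)$.

For a bundle over a Riemannian manifold we put
\[
\A(\EE)=\A_M(\EE)\gtimes_M\CC(M),\qquad \Psi_p=\Psi\gtimes_M 1 ,
\]
where $\gtimes_M$ is the tensor product balanced over $C_0(M)$. These are the objects
of \cite{Tro}. Indeed, by Lemma \ref{lem:basic}(ii) and \cite[Theorem 2.10]{Tro}, the
algebra attached there to a finite rank subbundle $E^a$ is
$\A_M(E^a)\gtimes_M\CC(M)$. The connecting maps there are given by
$f(z)w\mapsto f(z)w$. An infinite rank bundle as in \cite{Tro} is non-equivariantly
trivial, so these subalgebras have dense union in $\A(\EE)$.

\begin{dfn}
$\EE$ is {\bf embeddable} if there are a real Hilbert space $H$ with a continuous
orthogonal representation of $G$, and a continuous equivariant bundle map
$\iota:\EE\to X\times H$ which is linear and isometric on fibers.
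\end{dfn}

\begin{prop}\label{prop:embed}
The bundles in Theorem \ref{thm:main} are embeddable.
\end{prop}

\begin{proof}
Put $r(x)=\frac12\inf_y\big(\min(1,\inj y)+d(x,y)\big)$, where $\inj$ is the
injectivity radius. The function $r$ is continuous and invariant, and
$0<r\le\frac12\inj$. If $d(x,y)<r(x)$, the minimizing geodesic from $x$ to $y$ is unique
and depends continuously on $(x,y)$. Let $P_{yx}:\EE_x\to\EE_y$ be parallel transport
along it. It is isometric because the connection is compatible, and
$gP_{yx}=P_{gy,gx}\,g$ because the connection is invariant. Let $\varphi(x,\cdot)$ be
the function $\max(0,r(x)-d(x,\cdot))$, normalized in $L^2(M)$. Take $H=L^2(M,\EE)$,
and send $e\in\EE_x$ to the section $y\mapsto\varphi(x,y)P_{yx}e$. This is isometric
and equivariant, and it is continuous by dominated convergence.
\end{proof}

\section{Gaussian Kernels and Equivariant Nuclearity}

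If a bijection $g$ preserves the class of a measure $m$, we write $U_g$ for the
unitary $(U_g\xi)(y)=(dg_*m/dm)(y)^{1/2}\,\xi(g^{-1}y)$ on $L^2(m)$. The next lemma
spreads each point of a Hilbert space into an absolutely continuous measure, in a way
that almost commutes with isometries.

\begin{lem}\label{lem:gauss}
Let $m$ be a Borel probability measure on a real Hilbert space $H$. There are Borel
maps $y\mapsto\eta^n_y$ from $H$ to the unit sphere of $L^2(m)$ such that the following
functions of $y$ tend to $0$ in $m$-measure as $n\to\infty$:
\begin{enumerate}
\item[(a)] $\int\|f(y)-f(y')\|^2\,|\eta^n_y(y')|^2\,dm(y')$, for every bounded Borel map
$f$ from $H$ to a separable Banach space;
\item[(b)] $\|U_g\eta^n_{g^{-1}y}-\eta^n_y\|$, for every surjective affine isometry $g$
which preserves the class of $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel $e^{-n|y-y'|^2}$ is positive definite and equals $1$ on the diagonal. So it
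defines a positive operator $R_n$ on $L^2(m)$ with
$\operatorname{Tr}(fR_n)=\int f\,dm$ for $f\in L^\infty(m)$. Let $\eta^n=R_n^{1/2}$, a
Hilbert--Schmidt operator with Hermitian kernel $\eta^n(y,y')$. The trace formula says
that both marginals of $|\eta^n|^2\,m\times m$ equal $m$. Hence
$\eta^n_y=\eta^n(y,\cdot)$ is a unit vector for almost all $y$, and we redefine it to be
the constant $1$ elsewhere. We use the Powers--St\o rmer inequality \cite{PS}:
$\|a-b\|_2^2\le\|a^2-b^2\|_1$ for positive Hilbert--Schmidt operators $a,b$.

(a) Fix a unit vector $v$, and let $u_q$ be multiplication by $e^{iq\langle y,v\rangle}$.
Let $R'_n$ have kernel $e^{-n|P(y-y')|^2}$, where $P$ projects onto $v^\perp$. It is
positive of trace one, and
\[
R_n=\int_\R u_qR'_nu_q^*\,\gamma_n(q)\,dq ,
\]
where $\gamma_n$ is the centered Gaussian density of variance $2n$. Therefore
\[
\|[u_q,\eta^n]\|_2^2\le\|u_qR_nu_q^*-R_n\|_1
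\le\|\gamma_n(\cdot-q)-\gamma_n\|_{L^1}\longrightarrow0 .
\]
For a Banach space valued $f$, put
\[
N_n(f)^2=\iint\|f(y)-f(y')\|^2|\eta^n(y,y')|^2\,dm\,dm .
\]
Then $N_n$ is a seminorm, $N_n(f)\le2\|f\|_{L^2(m)}$, and $N_n(f)=\|[f,\eta^n]\|_2$ for
bounded scalar $f$. The characters $e^{i\langle y,w\rangle}$, $w\in H$, span a dense
subspace of $L^2(m)$. So $N_n(f)\to0$ for all scalar $f\in L^2(m)$. Approximation by
simple functions gives the same for the maps in (a).

(b) Put $r=(dg_*m/dm)^{1/2}$. Let $\xi_n$ be the operator with kernel
$r(y)\eta^n(y,y')$, so that $\|\xi_n\|_2=1$. Since $g$ is an isometry, $U_gR_nU_g^*$ has
kernel $r(y)e^{-n|y-y'|^2}r(y')$. That is,
\[
(U_g\eta^nU_g^*)^2=\xi_n\xi_n^* .
\]
For $c>0$ let $h=\min(r,c)^{1/2}$, and put $\zeta_n=h\eta^nh\ge0$. Then
\begin{align*}
\|\zeta_n-\xi_n\|_2&\le c^{1/2}\|[h,\eta^n]\|_2+\|h^2-r\|_{L^2(m)},\\
\|U_g\eta^nU_g^*-\zeta_n\|_2^2&\le\|\xi_n\xi_n^*-\zeta_n^2\|_1
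\le(1+\|\zeta_n\|_2)\,\|\zeta_n-\xi_n\|_2 .
\end{align*}
Let $n\to\infty$ and then $c\to\infty$. By (a) we get
$\|U_g\eta^nU_g^*-\xi_n\|_2\to0$. Written in terms of kernels, this says
\[
\int\|U_g\eta^n_{g^{-1}y}-\eta^n_y\|^2\,r(y)^2\,dm(y)\longrightarrow0 .
\]
As $r>0$ almost everywhere, (b) follows.
\end{proof}

\begin{dfn}\label{def:nuclear}
Let $A$ be a separable $\Gamma$-$C^*$-algebra, and $C\to M(A)$ a unital equivariant
homomorphism from a separable $\Gamma$-$C^*$-algebra. A {\bf test triple} $(L,\pi,W)$
consists of a $\Gamma$-Hilbert space $L$, an equivariant homomorphism
$\pi:A\to\LL(L\otimes C)$, and an element $W$ of the Hilbert $A$-module $L\otimes A$
with $\|W\|\le1$. We let $\pi$ act on $L\otimes A=(L\otimes C)\otimes_CA$. We call $A$
{\bf $\Gamma$-nuclear over $C$} if, for all finite $F\subset A$, compact
$K\subset\Gamma$ and $\varepsilon>0$, some test triple satisfies
\[
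\|\pi(a)W-Wa\|<\varepsilon,\quad \|a-\langle W,W\rangle a\|<\varepsilon,\quad
\|gW-W\|<\varepsilon\qquad(a\in F,\ g\in K).
\]
\end{dfn}

Fix an orthogonal representation of $G$ on $H$, extended to $\hat H$ by fixing $e_0$.
Fix also a continuous cocycle $b:G\to H$, so $b(gh)=b(g)+gb(h)$. Only $b=0$ is needed
for Theorem \ref{thm:main}. For a nonempty closed set $I\subset[0,1]$, let $G$ act on
$Y=I\times Z(H)$ by $g(s,z)=(s,gz+sb(g))$. Put
\[
A_I=C(I,\A(H)),\qquad (ga)(y)=g\big(a(g^{-1}y)\big)\quad(y\in Y).
\]
On generators, $g(f(z)w)=f(z-sb(g))\,g(w)$, so the action is continuous. We write $A_s$
for $A_{\{s\}}$. Let $e_1,e_2,\dots$ be an orthonormal basis of $H$, and $P_j$ the
projection onto the span $V_j$ of the first $j$ vectors. (If $\dim H\le j$, take $V_j=H$.)

\begin{thm}\label{thm:nuclear}
$A_I$ is $\Gamma$-nuclear over $\Cliff(H)$.
\end{thm}

\begin{proof}
Write $A=A_I$, $C=\Cliff(H)$ and $\hat C=\Cliff(\hat H)$. An element $\xi\in L\otimes A$
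has values $\xi(y)\in L\otimes\hat C$. By Lemma \ref{lem:basic}(iv), the function
$\|\xi(\cdot)\|$ lies in $C_0(Y)$, and its supremum is $\|\xi\|$. We use only triples in
which $W$ is fixed by $\Z_2$, so we may take $K\subset G$.

Choose a compact neighborhood $N$ of $1$ in $G$, normalize left Haar measure so that $N$
has measure $1$, and put $K'=N\cup KN$. To a triple attach the function $d_W\in C_0(Y)$
given by
\begin{multline*}
d_W(y)=\int_{K'}\int_{K'}\|(kW-lW)(y)\|^2\,dk\,dl\\
+\sum_{a\in F}\int_{K'}\Big(\|(\pi(a)kW-(kW)a)(y)\|^2
+\|(a-\langle kW,kW\rangle a)(y)\|\Big)\,dk .
\end{multline*}

\emph{Step 1: it suffices to make $\|d_W\|_\infty$ small.} Let $\Gamma$ act trivially on
$L^2(N)$, and let $\tilde W\in L^2(N)\otimes L\otimes A$ be the function $k\mapsto kW$.
For $a\in F$, both $\|\pi(a)\tilde W-\tilde Wa\|^2$ and
$\|a-\langle\tilde W,\tilde W\rangle a\|$ are at most $\|d_W\|_\infty$. For $g\in K$,
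\begin{align*}
\|(g\tilde W-\tilde W)(y)\|^2&\le\int_N\|(gkW-kW)(y)\|^2\,dk\\
&\le2\int_N\int_N\big(\|(gkW-lW)(y)\|^2+\|(lW-kW)(y)\|^2\big)\,dk\,dl ,
\end{align*}
and this is at most $4d_W(y)$.

\emph{Step 2: it suffices to make $\int d_W\,d\nu$ small for each probability measure
$\nu$ on $Y$.} The direct sum $W=(\sqrt\lambda\,W_1,\sqrt{1-\lambda}\,W_2)$ of two triples
satisfies $d_W\le\lambda d_{W_1}+(1-\lambda)d_{W_2}$. So the set of $f\in C_0(Y,\R)$
which dominate some $d_W$ is convex. If it missed the open ball of radius $\varepsilon$,
the Hahn--Banach theorem would give a signed measure $\nu$ of norm one with
$\int d_W\,d|\nu|\ge\int d_W\,d\nu\ge\varepsilon$ for all $W$.

\emph{Step 3: the representation.} Fix $\nu$. Let $\mu$ be a probability measure on $G$
equivalent to Haar measure, and let $m$ be the image of $\mu\times\nu$ under
$(k,y)\mapsto k^{-1}y$. Then $m$ is quasi-invariant. Put $L=L^2(m)\otimes\C^2$, with $G$
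acting by $U_g\otimes1$ and $\Z_2$ by $1\otimes\diag(1,-1)$. Define a $\Gamma$-equivariant
homomorphism $\rho:\hat C\to M_2(C)$ by
\[
\rho(v)=\begin{pmatrix}v&0\\0&-v\end{pmatrix}\quad(v\in H),\qquad
\rho(e_0)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $\pi(a)$ be multiplication by the bounded Borel function $y'\mapsto\rho(a(y'))$ on
$L\otimes C$. Then $\pi$ is equivariant. For $y=(s,\tau e_0+x)$ define a column over
$\hat C$ by
\[
\theta(y)=\frac1{\sqrt2}\binom1{e_0}\ \text{ if }\tau>0,\qquad
\theta(y)=\binom10\ \text{ if }\tau=0 .
\]
The function $\theta$ is $\Gamma$-invariant, and $\theta^*\theta=1$. The first column
satisfies $\rho(w)\theta=\theta w$ for all $w\in\hat C$, and the second does so for all
$w\in C$. Hence
\begin{equation}\label{eq:theta}
\rho(a(y))\,\theta(y)=\theta(y)\,a(y)\qquad(a\in A,\ y\in Y).
\end{equation}

\emph{Step 4: passage to Borel vectors.} The formula for $d_W$ makes sense for any Borel
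map $W$ from $Y$ to the unit ball of $L\otimes\hat C$, with $(kW)(y)=k(W(k^{-1}y))$. If
$W_j\to W$ $m$-almost everywhere, then $(kW_j)(y)\to(kW)(y)$ for almost all $(k,y)$. So
$\int d_{W_j}\,d\nu\to\int d_W\,d\nu$. We may therefore use any $W$ obtained from test
vectors by repeatedly taking such limits.

This includes $W(y)=\eta_y\otimes\theta(y)$, for any Borel map $\eta$ from $Y$ to the unit
sphere of $L^2(m)$. To see this, let $\chi\in\S$ be real and odd with
$|\chi|\le2^{-1/2}$, and put $\omega=\chi(z-P_jx)$. This is the multiplier
$\chi\gtimes1$ of $\A(V_j)$, so $\omega\,C_0(Y)\subset A$. Also $\omega^2$ is a continuous
scalar function on $Y$. Thus, for $\eta'\in C_c(Y,L^2(m))$ of norm at most $1$,
\[
\eta'\otimes\binom{(1-\omega^2)^{1/2}}{\omega}
\]
is a $\Z_2$-invariant test vector. As $j\to\infty$, $\omega$ converges pointwise to
$\chi(\tau)e_0$. Next let $\chi$ converge pointwise to $2^{-1/2}\operatorname{sign}$.
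Finally let $\eta'$ converge to $\eta$ almost everywhere.

\emph{Step 5: the estimate.} The space $Y$ is the union of two invariant Borel sets,
$\{s=0\}$ and $\{s>0\}$. The maps $(0,z)\mapsto z$ and $(s,z)\mapsto(s,z/s)$ embed them
equivariantly in Hilbert spaces with affine isometric $G$-actions. Applying Lemma
\ref{lem:gauss} to each set of positive measure, we get maps $\eta^n$ on $Y$ satisfying
(a), and (b) for all $g\in G$. Put $W_n=\eta^n\otimes\theta$. Then
$\langle W_n,W_n\rangle=1$. By \eqref{eq:theta},
\[
\|(\pi(a)W_n-W_na)(y)\|^2\le\int\|a(y')-a(y)\|^2\,|\eta^n_y(y')|^2\,dm(y').
\]
Let $F'$ be the compact set $K'^{-1}F\subset A$. Define a bounded Borel map
$f:Y\to C(F',\hat C)$ by $f(y)(a)=a(y)$. Let $m'$ be the image of $dk|_{K'}\times\nu$
under $(k,y)\mapsto k^{-1}y$. It is finite and absolutely continuous with respect to $m$.
Applying $k^{-1}$ inside each norm in $d_{W_n}$, and writing $l=kg$, we find
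\begin{align*}
\int d_{W_n}\,d\nu\le{}&\int_{K'^{-1}K'}\int
\|U_g\eta^n_{g^{-1}y}-\eta^n_y\|^2\,dm'(y)\,dg\\
&+|F|\iint\|f(y)-f(y')\|^2\,|\eta^n_y(y')|^2\,dm(y')\,dm'(y).
\end{align*}
Both terms tend to $0$, by Lemma \ref{lem:gauss} and dominated convergence.
\end{proof}

\section{Lifting Asymptotic Morphisms}

Let $A$ and $B$ be separable $\Gamma$-$C^*$-algebras, and put
$\Sigma B=C_0((0,\infty),B)$. Let $\E$ be a countably generated $\Gamma$-Hilbert
$\Sigma B$-module. Denote by $\TT(\E)$ the algebra of $\Gamma$-continuous $T\in\LL(\E)$
such that $\chi T$ is compact for all $\chi\in C_c[0,\infty)$. The norm of $T$ modulo
$\K(\E)$ is $\limsup_{t\to\infty}\|T_t\|$. A family defined only for large $t$ is extended
by multiplying it by a cutoff function.

\begin{dfn}
An {\bf asymptotic morphism} from $A$ to $B$ is a module $\E$ together with an equivariant
homomorphism $\phi:A\to\TT(\E)/\K(\E)$. We also write $\phi(a)$ for any representative.
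Given $C\to M(A)$, we call $\phi$ {\bf $C$-linear} if there is a unital equivariant
$c:C\to\LL(\E)$ with $\phi(aw)=\phi(a)c(w)$.

A {\bf dilation} of $\phi$ consists of a second such module $\E'$, an equivariant
homomorphism $\pi:A\to\LL(\E')$, and a $\Gamma$-continuous $W\in\LL(\E,\E')$ such that
\begin{equation}\label{eq:dilation}
\pi(a)W-W\phi(a),\qquad(1-W^*W)\phi(a),\qquad gW-W
\end{equation}
are compact for all $a\in A$ and $g\in\Gamma$.
\end{dfn}

Given a dilation, put $P=WW^*$. Modulo compact operators,
$\pi(a)P\equiv W\phi(a)W^*\equiv P\pi(a)$, $\pi(a)(P^2-P)\equiv0$ and $gP\equiv P$. So
$(\E',\pi,2P-1)$ is an odd equivariant Kasparov module. It defines a class
\[
[\phi]\in KK_1^\Gamma(A,\Sigma B)\cong KK^\Gamma(A,B).
\]

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item[(i)] The class $[\phi]$ does not depend on the dilation.
\item[(ii)] It is natural for equivariant homomorphisms $A'\to A$ and for equivariant
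surjections $B\to B'$. In particular, the two ends of a dilatable asymptotic morphism
from $A$ to $C([0,1],B)$ have the same class.
\item[(iii)] The constant family given by an equivariant homomorphism $\psi:A\to B$ has
class $[\psi]$. Adding to $\E$ a summand on which $\phi$ vanishes does not change $[\phi]$.
\end{enumerate}
\end{lem}

\begin{proof}
Two dilations are joined by the dilations $(\cos\vartheta\,W_1,\sin\vartheta\,W_2)$ in
$\E_1'\oplus\E_2'$. This gives an operator homotopy, up to degenerate summands. For (ii),
pull back or push forward a dilation. For (iii), take $\E=\E'=\Sigma B$, $\pi=\psi$, and
$W$ a scalar function increasing from $0$ to $1$. The resulting cycle is the exterior
product of $\psi$ with a generator of $KK_1(\C,\Sigma\C)$, which we use to fix the
suspension isomorphism. For the last claim, extend $W$ by zero.
\end{proof}

\begin{thm}\label{thm:lift}
If $A$ is $\Gamma$-nuclear over $C$, then every $C$-linear asymptotic morphism from $A$
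has a dilation.
\end{thm}

\begin{proof}
Let $E$ be the separable $\Gamma$-$C^*$-algebra of pairs $(T,a)\in\TT(\E)\oplus A$ in
which $T$ represents $\phi(a)$. The projection $q:E\to A$ is onto, and $C$ acts on $E$ by
multipliers, compatibly with $q$. If $(L,\pi,W)$ is a test triple, then $\pi$ acts on
$L\otimes E$ and on $L\otimes\E$, through $C$. An element $\xi\in L\otimes E$ defines an
operator $\xi^\flat:\E\to L\otimes\E$, by $(l\otimes(T,a))^\flat\zeta=l\otimes T\zeta$. The
map $\xi\mapsto\xi^\flat$ is contractive and equivariant, and commutes with $\pi$. Since
$\xi^{\flat*}\xi^\flat$ is the first component of $\langle\xi,\xi\rangle$, the operator
$\chi\xi^\flat$ is compact for $\chi\in C_c[0,\infty)$, and
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\|\xi^\flat_t\|\le\|q\xi\| .
\end{equation}

Choose a dense sequence $(T_i,a_i)$ in $E$, and increasing compact neighborhoods $K_n$ of
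$1$ which exhaust $\Gamma$. Choose triples $(L_n,\pi_n,W_n)$ as in Definition
\ref{def:nuclear} for $\{a_1,\dots,a_n\}$, $K_n$ and $1/n$. Lift $W_n$ to
$\xi_n\in L_n\otimes E$ with $\|\xi_n\|\le2$. The set $\{g\xi_n-\xi_n:g\in K_n\}$ is compact.
So by \eqref{eq:limsup} there are $t_n$, strictly increasing to $\infty$, such that
\[
\pi_n(a_i)\xi_n^\flat-\xi_n^\flat T_i,\qquad
(1-\xi_n^{\flat*}\xi_n^\flat)T_i,\qquad g\xi_n^\flat-\xi_n^\flat
\]
have norm less than $1/n$ at every $t\ge t_n$, for $i\le n$ and $g\in K_n$. Choose real
continuous functions $\chi_n$, supported in $[t_n,t_{n+2}]$, with $\sum\chi_n^2\le1$ and
with equality for $t\ge t_2$. Put
\[
\E'=\bigoplus_nL_n\otimes\E,\qquad\pi=\bigoplus_n\pi_n,\qquad W=(\chi_n\xi_n^\flat)_n .
\]
Then $W$ is adjointable of norm at most $2$. For $t\ge t_{n+1}$, the operators
\eqref{eq:dilation} with $a=a_i$, $i\le n$, and $g\in K_n$ have norm at most $1/n$. Over a
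bounded interval they involve finitely many summands and are compact. Hence they are
compact. The same two observations show that $W$ is $\Gamma$-continuous.
\end{proof}

\section{The Dirac Element}

We keep the notation of Theorem \ref{thm:nuclear}, and write $\ev_s$ for evaluation at $s$.

\begin{thm}\label{thm:dirac}
There are classes $\delta_s\in KK^\Gamma(A_s,\C)$, for $s=0,1$, such that
$\delta_0\beta=\aug$ in $KK^\Gamma(\S,\C)$ and $\delta_0\ev_0=\delta_1\ev_1$ in
$KK^\Gamma(A_{[0,1]},\C)$.
\end{thm}

The classes come from the asymptotic morphism of \cite{HKT,HK}. We construct it in a form
which displays its Clifford linearity.

Let $\F=\operatorname{Sym}(H_\C)\otimes\Lambda(H_\C)$ be the Fock space, graded by exterior
degree. Let $a_i$ be the annihilation operator of $e_i$ on the first factor. The
representation $c(v)=\ext(v)+\ext(v)^*$ of $\Cliff(H)$ acts on the second. For a bounded
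self-adjoint $T$ on $H$, put
\[
Q(T)=\sqrt2\sum_i\big(a_i\ext(Te_i)+a_i^*\ext(Te_i)^*\big).
\]
This operator is odd, linear in $T$, and independent of the basis. It preserves total
degree, so it is essentially self-adjoint. The commutation relations show that
$\frac12Q(T)^2$ is the second quantization of $T^2$ on both factors. Hence
\begin{equation}\label{eq:relbound}
\|Q(T')\psi\|\le\|T'\|\,\|Q(T)\psi\|\qquad\text{whenever }T\ge1 .
\end{equation}
The Weyl unitaries $\mathsf S_v=\exp\big(2^{-1/2}\sum\langle v,e_i\rangle(a_i^*-a_i)\big)$
form a representation of the additive group $H$. They commute with $c$, and
$\mathsf S_vQ(T)\mathsf S_v^*=Q(T)-c(Tv)$.

Let $K_n$ be increasing compact neighborhoods of $1$ exhausting $G$. The functions
$g\mapsto gP_jg^{-1}-P_j$ tend weakly to $0$ in $C(K_n,\K(H))$. So there is a finite convex
combination $u_n$ of the $P_j$, $j\ge n$, with
\[
\|gu_ng^{-1}-u_n\|+|(1-u_n)b(g)|\le2^{-n}\qquad(g\in K_n).
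\]
Let $\varepsilon_t(g)$ be the sum of the left sides over $n>t$. It decreases to $0$ as
$t\to\infty$, and $\varepsilon_0(g)\to0$ as $g\to1$. Put
\[
T_t=1+\sum_{n>t}\min(1,n-t)\,(1-u_n).
\]
This operator is diagonal, equals $1$ on $V_j$ for $j\le t$, and has compact resolvent.
Define $Q_t=t^{-1}Q(T_t)$ by the same formula as before, on the span of the
occupation number basis. Its square is diagonal, with eigenvalues
$2t^{-2}\sum\lambda_i^2n_i$, where $\lambda_i\ge1$ are the eigenvalues of $T_t$ and $n_i$
are the total occupation numbers. So $Q_t$ is essentially self-adjoint with compact
resolvent. Its kernel is the vacuum line, and $|Q_t|\ge\sqrt2/t$ on the complement.

Let $\E=C_0((0,\infty)\times I,\F)$. At $(t,s)$, let $g\in G$ act by the second
quantization of $g$ followed by $\mathsf S_{stb(g)}$. Call this unitary $U(g)$. Then $c$ is
equivariant.

\begin{lem}\label{lem:resolvent}
The map $t\mapsto(Q_t+i)^{-1}$ is norm continuous, and
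\[
\big\|U(g)(Q_t+i)^{-1}U(g)^*-\big(Q_t-s\,c(b(g))+i\big)^{-1}\big\|
\le(1+2|b(g)|)\,\varepsilon_t(g).
\]
For $s=0$, the same holds with $Q_t$ replaced by $Q_t/r$, for any $r>0$.
\end{lem}

\begin{proof}
Replace $T_t$ by a partial sum $T$ of its defining series. The partial sums are bounded,
and the corresponding operators $Q(T)$ converge to $Q(T_t)$ on a core. So the resolvents
converge strongly, and it is enough to prove estimates which are uniform in $T$.

Partial sums of the same length at $t$ and $t'$ differ by at most $|t-t'|$ in norm.
Continuity therefore follows from \eqref{eq:relbound} and the resolvent identity. Now put
$T'=gTg^{-1}$, $b=b(g)$ and $R=t^{-1}Q(T)-sc(b)$. Then
\[
R'=U(g)\,t^{-1}Q(T)\,U(g)^*=t^{-1}Q(T')-sc(T'b).
\]
Since $\|t^{-1}Q(T)(R+i)^{-1}\|\le1+|b|$, \eqref{eq:relbound} gives
\[
\|(R'-R)(R+i)^{-1}\|\le(1+|b|)\|T'-T\|+|T'b-b|\le(1+2|b|)\,\varepsilon_t(g).
\]
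The resolvent identity finishes the proof. For $s=0$, the value of the factor $t^{-1}$
played no role.
\end{proof}

\begin{prop}\label{prop:phi}
There is a $\Cliff(H)$-linear asymptotic morphism $\phi_I$ from $A_I$ to $C(I)$ with
$\phi_I(h\,f(z)w)=h\,f(Q_t)c(w)$ for $h\in C(I)$, $f\in\S$ and $w\in\Cliff(H)$.
\end{prop}

\begin{proof}
We use the following finite dimensional fact from \cite[\S2]{HKT}; see also
\cite[\S1]{HG}. For $\dim V<\infty$, the Fock space of $V$ is $L^2(V,\Lambda V_\C)$, and
$Q(1)=D_V+c(x)$, where $D_V=d+d^*$. The formula
\[
f\gtimes F\mapsto f(t^{-1}D_V)\,c\big(F(t^{-1}x)\big)
\]
defines a graded homomorphism $\alpha_V$ from $\A(V)$ to
$C_b([1,\infty),\K)/C_0([1,\infty),\K)$, and $\alpha_V(f(z))$ is the class of
$f(t^{-1}Q(1))$. Clearly $\alpha_V$ is $\Cliff(V)$-linear.

Take $V=V_j$. Then $\F$ is the graded tensor product of the Fock spaces of $V$ and
$V^\perp$. For $t\ge j$ we have $Q_t=t^{-1}Q(1)\gtimes1+1\gtimes Q_t'$, where $Q'_t$ is built
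from $T_t|_{V^\perp}$. The homomorphisms $\alpha_V$ and $f\mapsto f(Q_t')$ graded commute,
so they define a homomorphism on $\A(V)\gtimes\S$. Compose it with $\Delta$. Checking on
$e^{-x^2}$ and $xe^{-x^2}$, we see that the result sends $f(z)w$ to the class of
$f(Q_t)c(w)$. These maps are compatible as $j$ grows, so they extend to $\A(H)$, and then
$C(I)$-linearly to $A_I$.

By \eqref{eq:neumann}, $f(z-v)$ is sent to the class of $f(Q_t-c(v))$. Lemma
\ref{lem:resolvent} now shows that the representatives of the generators are
$\Gamma$-continuous and that $\phi_I$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
By Theorems \ref{thm:nuclear} and \ref{thm:lift}, each $\phi_I$ has a dilation. Put
$\delta_s=[\phi_{\{s\}}]$. By naturality, $\delta_s\ev_s=\ev_s[\phi_{[0,1]}]$. The two
evaluations $C[0,1]\to\C$ are homotopic, so $\delta_0\ev_0=\delta_1\ev_1$.

The class $\delta_0\beta$ is that of $f\mapsto f(Q_t)$. Consider $f\mapsto f(Q_t/r)$ for
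$0<r\le1$, and $f\mapsto f(0)p$ for $r=0$, where $p$ is the vacuum projection. By the
spectral gap and Lemma \ref{lem:resolvent}, this is an asymptotic morphism from $\S$ to
$C[0,1]$. It has a dilation, since $\S=\A(0)$ is $\Gamma$-nuclear over $\C$. The vacuum is
$\Gamma$-invariant when $s=0$. So Lemma \ref{lem:formal} gives $\delta_0\beta=\aug$.
\end{proof}

\section{Proof of the Thom Isomorphism Theorem}

We use Lemma \ref{lem:tensor} to form $1\gtimes\delta_s$ and to commute it with
homomorphisms on the first factor.

\begin{ThomThm}\label{thm:general}
Let $\EE\to X$ be an embeddable Euclidean $G$-bundle, and $D$ a separable graded
$G$-$C_0(X)$-algebra. Then
\[
1\gtimes_X\Psi:D\gtimes\S\longrightarrow D\gtimes_X\A_X(\EE)
\]
is invertible in $\mathcal RKK^\Gamma(X)$, and hence in $KK^G$.
\end{ThomThm}

\begin{proof}
Put $B_0=D\gtimes_X\A_X(0)=D\gtimes\S$ and $B=D\gtimes_X\A_X(\EE)$. We suppress $D$ from
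the notation for maps. Let $\iota:\EE\to X\times H$ be an embedding, and let
$\delta=\delta_0\in KK^\Gamma(\A(H),\C)$. Regarded as a map into $0\oplus(X\times H)$,
$\iota$ gives
\[
\kappa=\Delta_\iota:B\to B_0\gtimes\A(H).
\]
Define $\alpha=(1\gtimes\delta)\kappa$. On generators,
$\kappa\Psi=(1\gtimes\beta)\Delta$. By Theorem \ref{thm:dirac},
\[
\alpha\Psi=(1\gtimes\delta\beta)\Delta=(1\gtimes\aug)\Delta=1 .
\]
For the other product, use the equivariant isometries
\[
u_\vartheta:\EE\to\EE\oplus(X\times H),\qquad
u_\vartheta(e)=(\cos\vartheta\,e,\ \sin\vartheta\,\iota e).
\]
The maps $\Delta_{u_\vartheta}:B\to B\gtimes\A(H)$, $0\le\vartheta\le\pi/2$, form an
equivariant $C_0(X)$-linear homotopy from $(1\gtimes\beta)\Delta$ to
$(\Psi\gtimes1)\kappa$. Therefore
\[
\Psi\alpha=(1\gtimes\delta)(\Psi\gtimes1)\kappa
=(1\gtimes\delta)(1\gtimes\beta)\Delta=(1\gtimes\aug)\Delta=1 .\qedhere
\]
\end{proof}

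\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:embed}, Theorem \ref{thm:general} applies with coefficient
algebra $\CC(M)$. The last assertion follows by tensoring and applying Kasparov's full
and reduced descent functors \cite{Kas88}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let the action be $x\mapsto gx+b(g)$, so that the algebra in question is $A_1$. Put
$A'=A_{[0,1]}$.

We first show that $\ev_0:A'\to A_0$ is invertible in $KK^\Gamma$. For $0<r\le1$, the
formula $(\mu_ra)(s,z)=a(rs,rz)$ defines an equivariant Clifford linear endomorphism of
$A'$, and also one of $A_0$. If $a(0,\cdot)=0$, then $\|\mu_{1/t}a\|\to0$ as $t\to\infty$.
So the asymptotic morphism $(\mu_{1/t})$ of $A'$ factors as $\sigma\circ\ev_0$, with
$\sigma$ a Clifford linear asymptotic morphism from $A_0$ to $A'$. The composite
$\ev_0\circ\sigma$ is $(\mu_{1/t})$ on $A_0$. On either algebra, the family
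$(\mu_{t^{-r}})$, $0\le r\le1$, is a homotopy from the identity to $(\mu_{1/t})$. All of
these have dilations by Theorems \ref{thm:nuclear} and \ref{thm:lift}. By Lemma
\ref{lem:formal}, $[\sigma]$ is inverse to $\ev_0$.

Put $\beta_1=\ev_1\ev_0^{-1}\beta\in KK^\Gamma(\S,A_1)$. Theorem \ref{thm:dirac} gives
$\delta_1\beta_1=\aug$. Let $\alpha=(1\gtimes\delta_1)\Delta'\in KK^\Gamma(A_1,\S)$. The
maps $\Delta'$ are equivariant and commute with $\beta$, $\ev_0$ and $\ev_1$. Hence
$\alpha\beta_1=(1\gtimes\delta_1\beta_1)\Delta'=1$.

For the other product, put $\lambda_s=(1+s^2)^{-1/2}$ and $u_s(v)=\lambda_s(v,sv)$. The
homomorphism $J_s=\Delta_{u_s,\lambda_s}:A_1\to A_1\gtimes A_s$ sends $f(z-b(g))$ to
\[
f\big(\lambda_s\big((z_1-b(g))+(z_2-sb(g))\big)\big),
\]
so it is equivariant. Together the $J_s$ define a homomorphism $A_1\to A_1\gtimes A'$, and
$J_0=(1\gtimes\beta)\Delta$. Thus $J_1=(1\gtimes\beta_1)\Delta$ in $KK^\Gamma$. Now $J_1$ is
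fixed by the graded flip, so also $J_1=(\beta_1\gtimes1)\Delta'$. Therefore
\[
\beta_1\alpha=(1\gtimes\delta_1)(\beta_1\gtimes1)\Delta'
=(1\gtimes\delta_1)(1\gtimes\beta_1)\Delta=1 .
\]

The Bott element $\mathbf b_s\in KK_1^G(\C,A_s)$ of \cite{HK} is the class of the
multiplier $z(1+z^2)^{-1/2}$. The same multiplier defines a class over $A'$ with
evaluations $\mathbf b_0$ and $\mathbf b_1$. Also $\mathbf b_0=\beta\mathbf x$, where
$\mathbf x\in KK_1^G(\C,\S)$ is the invertible class of $x(1+x^2)^{-1/2}$. So
$\mathbf b_1=\beta_1\mathbf x$ is invertible.
\end{proof}

\section{A Bundle without a Reduced Thom Isomorphism}

We now prove Theorem \ref{thm:counter}. We mix expander graphs with covers of expanders.
The Thom algebra will contain a unitary which distinguishes the two kinds of graph, while
no $K$-theory class of the base does so.

\subsection*{The group}
Let $\Theta_k$ be $d$-regular expanders, $d\ge3$, with girth $\ell_k\to\infty$ and diameter
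$O(\ell_k)$ \cite{LPS}. After passing to a subsequence, \cite[Theorem 2.7]{Osa} gives a
reduced labelling by a finite set $S$ with the following property. The label of a reduced
path of length at least $\ell_k/6$ in $\Theta_k$ occurs on no other path in
$\bigsqcup\Theta_j$.

On any graph with a reduced labelling, let $t_s$ be the partial isometry which moves
vertices along the edges labelled $s$. Let $R^0\subset\prod\BB(\ell^2\Theta_k)$ be
generated by $1$, the $t_s$, and $\bigoplus\BB(\ell^2\Theta_k)$. It is separable, so the
rank homomorphism $K_0(R^0)\to\prod_k\Z$ has countable image. Choose
$\Lambda\subset\mathbb N$ whose indicator function is not in this image.

Let $\Omega_k=\Theta_k$ for $k\in\Lambda$. Otherwise let $\Omega_k$ be the $\Z_2$-homology
cover of $\Theta_k$, with the lifted labelling. Let $\Pi_k$ be the deck group. The label of
a reduced path of length at least $\ell_k/6$ in $\Omega_k$ determines the path up to
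$\Pi_k$. So $\bigsqcup\Omega_k$ satisfies the graphical $Gr'(\frac16)$-condition. Let $G$ be
generated by $S$, with the labels of closed paths as relators. By
\cite[Lemma 2.15]{GS}, each $\Omega_k$ embeds isometrically, with convex image, in the
Cayley graph of $G$. Fix such embeddings. Then $\Pi_k$ is a subgroup of $G$, acting on
$\Omega_k$ by left translation.

\subsection*{The bundle}
Let $X_0=\bigsqcup_k\Pi_k\backslash G$, and let $p$ be the indicator function of
$\bigsqcup\Pi_k\backslash\Omega_k$. Define $C_0(X)\subset\ell^\infty(X_0)$ as the algebra
generated by $c_0(X_0)$ and the right translates of $p$.

For $k\in\Lambda$, put $H_k=\R$ and $v_y=1$ for $y\in\Omega_k$. For $k\notin\Lambda$, the
vertices of $\Omega_k$ are the mod $2$ chains of paths in $\Theta_k$ which start at a base
vertex. Let $d_W$ be their Hamming distance, which is the wall metric of \cite{AGS}. It is
$\Pi_k$-invariant and at most the graph distance. The two agree when $d_W<\ell_k$, because
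the difference chain then contains no cycle and so is a path. Let $H_k$ be spanned by unit
vectors $v_y$, $y\in\Omega_k$, with
\[
\langle v_y,v_{y'}\rangle=\exp\big(-d_W(y,y')/\sqrt{\ell_k}\,\big).
\]
In both cases put $v_y=0$ for $y\in G\setminus\Omega_k$. Then $v$ is a family of
$\Pi_k$-equivariant maps $G\to H_k$. Its pointwise inner product with a right translate
$gv$ differs from $p\cdot gp$ by an element of $c_0(X_0)$. So the translates of $v$ generate
a real Hilbert $C_0(X)$-module with a $G$-action, that is, a Euclidean $G$-bundle
$\EE'\to X$.

Put $\EE=\EE'\oplus(X\times\ell^2)$, with $G$ acting trivially on $\ell^2$. By the
stabilization theorem \cite{Kas80}, $\EE$ is non-equivariantly trivial. The inclusion
$\A_X(\EE')\to\A_X(\EE)$ has the left inverse $(1\gtimes\delta_0)\Delta_{\mathrm{id}}$ in
$KK^G$, where $\Delta_{\mathrm{id}}$ takes values in $\A_X(\EE')\gtimes\A(\ell^2)$. So it is
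enough to show that the Thom map of $\EE'$ is not surjective.

\subsection*{The crossed products}
The projection $p$ is full in both reduced crossed products. We may therefore work with
the induced map $\S\otimes R\to B$, where
\[
R=p\big(C_0(X)\rtimes_rG\big)p,\qquad B=p\big(\A_X(\EE')\rtimes_rG\big)p .
\]
The trivialization of $\EE$ embeds $\A_X(\EE')$ in $C_0(X,\A(\ell^2))$, isometrically on
fibers. As $X_0$ is dense in $X$, the regular representations induced from $X_0$ are
jointly faithful. They give embeddings
\begin{align*}
R&\subset\prod R_k,&R_k&=\BB(\ell^2\Omega_k)^{\Pi_k},\\
B&\subset\prod B_k,&B_k&=\big(\BB(\ell^2\Omega_k)\otimes\A(H_k)\big)^{\Pi_k}.
\end{align*}
Each component of an element of $B$ again lies in $B$. Since $\Pi_k$ acts freely on
$\Omega_k$, the map $\S\otimes R_k\to B_k$ is a matrix amplification of
$\beta\rtimes\Pi_k$. So it is an isomorphism on $K$-theory.

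The algebra $R$ is generated by elements of $\bigoplus R_k$ and the operators $pgp$,
$g\in G$. By convexity $psp=t_s$, up to a choice of orientation. Moreover, for
$y\in\Omega_k$ we have $yg\in\Omega_k$ exactly when one of the finitely many geodesic
words for $g$ can be read from $y$. By inclusion and exclusion, $pgp$ lies in the
$*$-algebra generated by the $t_s$. Restriction to $\Pi_k$-invariant vectors therefore
defines a homomorphism $R\to R^0$.

\subsection*{The unitary}
Let $T=d^{-1}\sum_s(t_s+t_s^*)\in R$. Choose $\rho<1$ which is at least $2\sqrt{d-1}/d$ and
bounds from above all eigenvalues of $T$ on the $\Theta_k$, other than the simple
eigenvalue $1$. Let $h$ be continuous on $[-1,1]$, with $h(1)=1$ and $h=0$ on $[-1,\rho]$.
Let $f\in\S$ vanish outside $(-\frac12,\frac12)$, with $1+f$ a unitary of winding number
one. By \eqref{eq:neumann}, $p\,f(z-v)\in\A_X(\EE')$. Put
\[
a=p\,f(z-v)\,h(T)\in B .
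\]
For $k\in\Lambda$ we have $a_k=q_k\otimes f(z-v)$, where $v$ is constant and $q_k$ is the
rank one projection onto the constants. So $1+a_k$ is a unitary, whose class corresponds
to $[q_k]\in K_0(R_k)$.

We claim that $\|a_k\|\to0$ along $k\notin\Lambda$. Fix $z\in Z(H_k)$. If $f(z-v_y)$ and
$f(z-v_{y'})$ are nonzero, then $|v_y-v_{y'}|<1$, so $d_W(y,y')<\sqrt{\ell_k}$. Hence
$y\mapsto f(z-v_y)$ is supported in a ball $O\subset\Omega_k$ of radius $\sqrt{\ell_k}$.
Let $P$ be a polynomial within $\varepsilon$ of $h$ on $[-1,1]$. For large $k$, the ball of
radius $\sqrt{\ell_k}+\deg P$ is a tree. So $\|1_OP(T)\|$ can be computed on the
$d$-regular tree, where the spectrum of $T$ lies in $[-\rho,\rho]$. Thus
$\|1_Oh(T)\|\le2\varepsilon$ and $\|a_k\|\le2\varepsilon\|f\|$, which proves the claim.

Subtracting the components $a_k$, $k\notin\Lambda$, we obtain a unitary $u$ in the
unitization of $B$, with $u_k=1+a_k$ for $k\in\Lambda$ and $u_k=1$ otherwise. Suppose
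that $[u]$ is the image of $\xi\in K_1(\S\otimes R)=K_0(R)$. Then $\xi$ maps to
$[q_k]\in K_0(R_k)$ for $k\in\Lambda$, and to $0$ otherwise. The ranks of its image in
$K_0(R^0)$ form the indicator function of $\Lambda$. This contradicts the choice of
$\Lambda$ and proves Theorem \ref{thm:counter}. \qed

\appendix
\section{$\Z_2$-Gradings and Kasparov Theory}

We use two standard facts about separable $\Gamma$-$C^*$-algebras \cite{Tho},
\cite[\S6]{Mey}. First, a homotopy invariant, split exact, stable functor to an additive
category factors uniquely through $KK^\Gamma$. Here stable means that the inclusions
$A\otimes\K(L_1)\to A\otimes\K(L_1\oplus L_2)$ become invertible, for nonzero
$\Gamma$-Hilbert spaces $L_1,L_2$. Second, every morphism in $KK^\Gamma$ is a product of
equivariant homomorphisms and inverses of those which are invertible in $KK^\Gamma$.

\begin{lem}\label{lem:tensor}
Let $D$ be a separable graded $G$-$C_0(X)$-algebra. Then $A\mapsto D\gtimes A$ extends to a
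functor $x\mapsto1\gtimes x$ from $KK^\Gamma$ to Kasparov's category
$\mathcal RKK^\Gamma(X)$. For every equivariant graded $C_0(X)$-linear homomorphism
$\psi:D\to D'$,
\[
(\psi\gtimes1)(1\gtimes x)=(1\gtimes x)(\psi\gtimes1).
\]
\end{lem}

\begin{proof}
The maximal graded tensor product preserves homotopies and split exact sequences. It sends
each stabilization map to the inclusion of a full corner, cut out by an invariant
projection, and such an inclusion is invertible in $\mathcal RKK^\Gamma(X)$. The first fact
gives the functor. The identity is clear when $x$ is a homomorphism, and the second fact
gives it in general.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} G.~Arzhantseva, E.~Guentner and J.~\v Spakula, \emph{Coarse non-amenability
and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem{Arv} W.~Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J.
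\textbf{44} (1977), 329--355.

\bibitem{Ati} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators},
Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

\bibitem{FGT} M.~Forough, E.~Gardella and K.~Thomsen, \emph{Asymptotic lifting for
completely positive maps}, arXiv:2103.09176.

\bibitem{GWY} S.~Gong, J.~Wu and G.~Yu, \emph{The Novikov conjecture, the group of volume
preserving diffeomorphisms and Hilbert-Hadamard spaces}, Geom. Funct. Anal. \textbf{31}
(2021), 206--267.

\bibitem{GS} D.~Gruber and A.~Sisto, \emph{Infinitely presented graphical small
cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier \textbf{68} (2018),
2501--2552.

\bibitem{HG} N.~Higson and E.~Guentner, \emph{Group $C^*$-algebras and $K$-theory},
Noncommutative Geometry, Lecture Notes in Math. 1831, Springer, 2004, 137--251.

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups which
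act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

\bibitem{HKT} N.~Higson, G.~Kasparov and J.~Trout, \emph{A Bott periodicity theorem for
infinite dimensional Euclidean space}, Adv. Math. \textbf{135} (1998), 1--40.

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to the
Baum-Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{Kas80} G.~Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and
Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{Kas88} G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture},
Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{LG} P.-Y. Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et groupo\"\i des I},
$K$-Theory \textbf{16} (1999), 361--390.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs},
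Combinatorica \textbf{8} (1988), 261--277.

\bibitem{Mey} R.~Meyer, \emph{Equivariant Kasparov theory and generalized homomorphisms},
$K$-Theory \textbf{21} (2000), 201--228.

\bibitem{Nis} S.~Nishikawa, \emph{On the lifting of the Dirac elements in the
Higson-Kasparov theorem}, arXiv:1608.06375.

\bibitem{Osa} D.~Osajda, \emph{Small cancellation labellings of some infinite graphs and
applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem{OP} N.~Ozawa and S.~Popa, \emph{On a class of $\mathrm{II}_1$ factors with at most
one Cartan subalgebra}, Ann. of Math. \textbf{172} (2010), 713--749.

\bibitem{PS} R.~T. Powers and E.~St\o rmer, \emph{Free states of the canonical
anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{Tho} K.~Thomsen, \emph{The universal property of equivariant $KK$-theory},
J. Reine Angew. Math. \textbf{504} (1998), 55--71.

\bibitem{Tro} J.~Trout, \emph{A Thom isomorphism for infinite rank Euclidean bundles},
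Homology Homotopy Appl. \textbf{5} (2003), 121--159.

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum-Connes pour les feuilletages
moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\end{thebibliography}
\end{document}
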